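\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\sign{\operatorname{sign}}
\def\Tors{\operatorname{Tors}}
\def\crn{\operatorname{cr}}
\def\csum{\mathbin{\#}}

\begin{document}

\title{Triple point numbers of twist-spun knots and rho invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the rho invariants of the fiber of a fibered 2-knot are
  bounded linearly by the number of triple points in any diagram.
  Together with two volume estimates, this determines, up to a
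  universal factor, the triple point numbers of all 2-twist-spun
  alternating knots and of all twist-spun torus knots.  It also shows
  that the triple point number of the $n$-twist spin of any nontrivial
  knot grows linearly in~$n$.
\end{abstract}

\maketitle

\section{Main results}

Cha bounded the Cheeger-Gromov $\rho$-invariants of a 3-manifold by a
constant multiple of its number of tetrahedra~\cite{Cha1}.
In~\cite{Cha2} he combined this with signature computations to detect
twisting that homology and the Gromov norm miss.  We carry this idea
one dimension up, to diagrams of knotted spheres.

\subsection*{Triple point numbers of twist-spun knots}

A \emph{2-knot} is a smooth oriented 2-sphere $F$ in $\R^4\subset
S^4$.  A generic projection of $F$ to $\R^3$ has double curves and
finitely many triple points and branch points.  The \emph{triple point
number} $t(F)$ is the least number of triple points over the isotopy
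class of~$F$.  It is the counterpart of the crossing number $\crn(K)$
of a classical knot, and it vanishes exactly for ribbon
2-knots~\cite{Yajima}.

The basic examples of non-ribbon 2-knots are Zeeman's $n$-twist spins
$\tau^nK$ of nontrivial classical knots, for $n\ge2$~\cite{Zeeman}.
Satoh's diagrams~\cite{Satoh02} show that
\begin{equation}\label{eq:upper}
  t(\tau^nK)\le 2n\cdot\crn(K).
\end{equation}
Finding matching lower bounds is a long-standing problem.  Kamada
showed that $t$ is unbounded on 2-knots~\cite{Kamada}.  Using quandle
cocycle invariants~\cite{CJKLS}, Satoh and Shima proved that the 2-
and 3-twist-spun trefoils have $t=4$ and $t=6$~\cite{SS1,SS2}.
Following Hatakenaka~\cite{Hatakenaka}, Satoh proved that $t=8$ for
the 2-twist spins of the $(2,5)$ torus knot and the figure eight
knot~\cite{Satoh16}.  See also \cite{Yashiro} for estimates in special
families.  To our knowledge, the order of growth in $n$ was not known
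for a general knot, and the order of growth in $K$ was not known even
for the 2-twist spins of the torus knots~$T_{2,q}$.

Our first three theorems say that \eqref{eq:upper} has the correct
order.  In all statements $C$ is a positive universal constant.

\begin{theoremalpha}\label{thm:alternating}
  For every alternating knot $K$,
  \[
  \frac{\crn(K)}{C}\le t(\tau^2K)\le 4\crn(K).
  \]
\end{theoremalpha}

\begin{theoremalpha}\label{thm:torus}
  For all coprime $p,q\ge2$ and all $n\ge2$,
  \[
  \frac{npq}{C}\le t(\tau^nT_{p,q})\le 2npq.
  \]
\end{theoremalpha}

Write $\|K\|$ for the Gromov norm of the exterior of~$K$.

\begin{theoremalpha}\label{thm:growth}
  For every nontrivial knot $K$ and all sufficiently large $n$,
  \[
  \frac{n(1+\|K\|)}{C}\le t(\tau^nK)\le 2n\cdot\crn(K).
  \]
  In particular $t(\tau^nK)\in\Theta(n)$.
\end{theoremalpha}

The upper bounds come from~\eqref{eq:upper}.  The lower bounds are
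proved in Section~\ref{sec:computation}, and they remain valid after
taking the connected sum with an arbitrary 2-knot.  We do not obtain
exact values.  We also do not know whether $n\cdot\crn(K)$ is the
correct order for alternating knots when $n$ and $K$ vary together.

\subsection*{Invariants of the fiber}

A 2-knot is \emph{fibered with closed fiber} $N$ if its exterior
fibers over the circle with fiber the closed 3-manifold $N$ minus an
open ball.  Zeeman showed that $\tau^nK$ is fibered, with closed fiber
the $n$-fold cyclic branched cover $\Sigma_n(K)$ and with monodromy a
generating deck transformation.  For a character $\chi\colon
H_1(N)\to\Q/\Z$, let $\rho(N,\chi)$ be the associated signature
defect; see Section~\ref{sec:rho}.

\begin{theoremalpha}\label{thm:fiber}
  Let $F=F_0\csum F_1$, where $F_0$ is fibered with closed fiber $N$
  and $F_1$ is any 2-knot.  Then for every character $\chi$ of $N$,
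  \[
  |\rho(N,\chi)|+\log|\Tors H_1(N)|+\|N\|\le C\cdot t(F).
  \]
\end{theoremalpha}

The number $t(F)$ does not bound the size of a diagram, since double
curves are not counted.  Moreover a diagram yields some Seifert solid,
and not the fiber itself.  The $\rho$-invariant copes with both
difficulties: it is the same for all Seifert solids of $F$, and it can
be localized near the triple points.

Theorem~\ref{thm:alternating} rests on the $\rho$-invariant term.  For
$\tau^2T_{2,q}$ the other two terms are only $\log q$ and~$0$.  In
fact no estimate in terms of the knot group could replace it.

\begin{corollaryalpha}
  For infinitely many $m$ there are 2-knots $F$ and $F'$ with
  isomorphic groups such that $t(F)\le 4m$ and $t(F')\ge (3/2)^m/C$.
\end{corollaryalpha}

Indeed, let $f_m$ be an odd Fibonacci number.  Take the 2-twist spins
of the 2-bridge knot with fraction $f_m/f_{m-1}$, which has $m-1$
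crossings, and of~$T_{2,f_m}$.  Both have group $\Z_{f_m}\rtimes\Z$,
with the generator acting by~$-1$.  Now apply
Theorem~\ref{thm:alternating}.

Several ideas below are due to others.  Signature defects and the
Gromov norm of Seifert solids were used as invariants of 2-knots by
Ruberman~\cite{Rub83,Rub90}.  Our starting Seifert solid is
essentially that of Carter and Saito~\cite{CS}.
Theorems~\ref{thm:torus} and~\ref{thm:growth} also use the Seifert
volume of Brooks and Goldman~\cite{BG}; volume classes were evaluated
on classical knot diagrams by Inoue and Kabaya~\cite{IK}.  What is new
here is the linear control of these invariants by triple points, and
the computations of Section~\ref{sec:computation}.

\section{Proofs of triple point estimates}

Section~\ref{sec:rho} collects what we need about $\rho$-invariants,
and Section~\ref{sec:solid} builds an efficient Seifert solid.
Theorem~\ref{thm:fiber} and its analogue for the Seifert volume are
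proved in Section~\ref{sec:fibered}.

Manifolds are oriented and may be disconnected.  The constants in
$O(\cdot)$ and $\lesssim$ are universal.  Triangulations may be
pseudo-simplicial, and $c(M)$ is the least number of tetrahedra in a
triangulation of~$M$.

\subsection{Rho invariants and complexity}\label{sec:rho}

Let $M$ be a closed 3-manifold and $\chi\colon H_1(M)\to\Q/\Z$ a
character.  Its image is a finite cyclic group~$\Z_d$.  Some number
$s>0$ of copies of $M$ bounds a compact 4-manifold $W$ to which $\chi$
extends, and
\[
\rho(M,\chi):=\frac1s\big(\sign_\chi W-\sign W\big),
\]
where $\sign_\chi$ is the signature with coefficients in the flat line
bundle with holonomy $e^{2\pi\sqrt{-1}\chi}$.  This is independent of
the choices~\cite{CG}.  It is additive under disjoint union and
connected sum, changes sign with the orientation, and vanishes if
$\chi=0$.

The Cheeger-Gromov invariant over $\Z_d$ used in \cite{Cha2} is the
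average of the numbers $\rho(M,k\chi)$.  We need a bound on the
individual terms, independent of~$d$.

\begin{theorem}\label{thm:linear}
  For every closed 3-manifold $M$ and every character $\chi$,
  \[
  |\rho(M,\chi)|\le 1347840\cdot c(M).
  \]
\end{theorem}

\begin{proof}
  We use Cha's efficient bordism theorem \cite[Section~1.4]{Cha1},
  which says the following.  Let $Y$ be a closed simplicial 3-manifold
  with $n$ tetrahedra, with a simplicial-cellular map to the nerve
  $B\Gamma$ of a group.  Suppose the image of its fundamental cycle is
  $\partial u$ for an integral 4-chain $u$ of $\ell^1$-norm~$|u|$.
  Then $Y$ is bordant over $\Gamma$ to a manifold with a constant map,
  by a bordism with at most $195n+975|u|$ two-handles.

  The second barycentric subdivision of a minimal triangulation of $M$
  is simplicial and has $n=576c(M)$ tetrahedra.  Realize $\chi$ by a
  simplicial-cellular map to $B\Z_d$, and let $z$ be the image of the
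  fundamental cycle.  In the bar complex put
  \[
  h[g_1|\cdots|g_k]=\sum_{g\in\Z_d}[g|g_1|\cdots|g_k].
  \]
  Then $\partial h+h\partial$ is multiplication by $d$ in positive
  degrees.  So $dz=\partial hz$ and $|hz|\le dn$.  Cha's theorem,
  applied to $d$ copies of $M$, gives a bordism with at most $1170dn$
  two-handles.  This number bounds both its twisted and its untwisted
  signature, and the other end has $\rho=0$.  Hence
  $d\,|\rho(M,\chi)|\le 2340dn$.
\end{proof}

The next lemma is a weak form of Wall's non-additivity theorem.

\begin{lemma}\label{lem:paste}
  Let $X_0$, $X_1$, $X_2$ be compact 3-manifolds with the same
  boundary $S$, and let $\chi$ be a character of their union
  along~$S$.  Then
  \[
  \big|\rho(X_0\cup-X_1,\chi)+\rho(X_1\cup-X_2,\chi)
  +\rho(X_2\cup-X_0,\chi)\big|\le 6b_1(S).
  \]
\end{lemma}

\begin{proof}
  Glue the products $X_j\times I$ to $S\times D^2$ along three
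  disjoint arcs of~$\partial D^2$.  The result $W$ is bounded by the
  three closed manifolds.  With twisted or untwisted coefficients,
  there is an exact sequence
  \[
  H_2(S)\oplus\bigoplus_jH_2(X_j)\to H_2(W)\to H_1(S)^3.
  \]
  The image of the first map is carried by $\partial W$, so it lies in
  the radical of the intersection form.  Each of the two signatures is
  therefore at most $3b_1(S)$ in absolute value.
\end{proof}

\subsection{Seifert solids from diagrams}\label{sec:solid}

Let $F$ be a 2-knot with group $G$ and commutator subgroup~$G'$.  A
\emph{closed Seifert solid} $M$ is obtained from a compact connected
3-manifold in $S^4$ bounded by $F$ by capping it off with a
ball~$D^3$.  We view $M$ inside the manifold obtained by surgery
on~$F$.  It lifts to the infinite cyclic cover, so it comes with a map
to~$BG'$.

\begin{theorem}\label{thm:solid}
  Let $t=t(F)$.  There is a closed Seifert solid $M$ for $F$ with the
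  following properties.
  \begin{enumerate}
  \item There is a closed 3-manifold $M'$ over $G'$, possibly empty,
    such that $c(M')\lesssim t$, $[M']=[M]$ in $H_3(G')$, and
    $|\rho(M,\chi)-\rho(M',\chi)|\lesssim t$ for all $\chi\colon
    G'\to\Q/\Z$.
  \item The class $[M]\in H_3(G)$ is represented by a sum of $O(t)$
    terms $\pm[g_1|g_2|g_3]$, in each of which $g_1$ is a product of
    $O(1)$ meridians and inverses of meridians.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \emph{Step 1: the solid.}  Place $F$ in $\R^3\times(0,1)$ so that
  its projection is generic and has $t$ triple points.  The singular
  set in $\R^3$ is a graph, possibly with circle components.  Its
  vertices are the triple points, of valence six, and the branch
  points, of valence one.  Take a regular neighborhood made of small
  balls about the vertices and tubes about the rest.  We call the
  components of the part of $F$ lying over the complement the
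  \emph{sheets}.  Build a 3-manifold $B_0\subset\R^3\times[0,1]$ from
  three kinds of pieces.

  Under each sheet $P$, take the vertical wall $P\times I$ reaching
  down to level~$0$.

  Over a tube, use the signed distances to the upper and lower
  branches as coordinates, and normalize heights.  Then $F$ is the
  product of the core of the tube with a standard crossing in
  $D^2\times[0,1]$, even when the core is a circle.  In
  $D^2\times[0,1]$, consider the two strands, the four vertical
  segments under their ends, and the oriented smoothing of the
  crossing at level~$0$.  They form an octagon, which bounds the
  half-twisted disk $Q$ of Seifert's algorithm.  Take the product of
  $Q$ with the core.

  Over a ball $U$, the surface $F$ is a trivial system of three disks,
  or one disk, in the 4-ball $U\times[0,1]$.  The pieces already built
  meet $\partial U\times[0,1]$ in a surface.  Capping its lower
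  boundary circles by disjoint disks in $U\times0$ gives a connected
  Seifert surface for the boundary unlink.  The associated map to the
  circle extends over the exterior of the trivial disks.  So, by
  transversality, this surface and the disks bound a connected
  3-manifold in the 4-ball.  Fix one such manifold for each of the
  finitely many local models.  At a branch point the Seifert surface
  is a disk, and we choose a 3-ball.

  The boundary of $B_0$ consists of $F$ and a closed surface in
  $\R^3\times0$.  Each component of the latter bounds a compact region
  in~$\R^3$.  Push these regions down to different depths to obtain
  $A_0\subset\R^3\times(-\infty,0]$, and put $M=A_0\cup B_0\cup D^3$.

  \smallskip
  \emph{Step 2: localization.}  For a component $\gamma$ of the
  singular graph, let $B_\gamma$ be the part of $B_0$ over its
  neighborhood.  It meets the walls in vertical annuli.  The top
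  circle of each annulus has a collar in $F\cap B_\gamma$.  Since
  $F=\partial D^3$ is a sphere, all these collars span disjoint
  thickened disks in~$D^3$.  Add them to $B_\gamma$ as 2-handles, and
  call the result~$B_\gamma^+$.  Let $B^+$ be the disjoint union of
  the $B_\gamma^+$, and let $A$ be the closure of $M\smallsetminus
  B^+$.

  Every loop in $A$ is trivial in~$G$.  To see this, note that the
  thickened disks cut $D^3$ into balls.  Some of these are components
  of~$A$.  Each of the others meets $F$ in a single sheet $P$, and
  forms with $P\times I$ a ball attached to $A_0$ along the connected
  surface $P\times0$.  So any loop in $A$ is null-homotopic or
  homotopic into $A_0$, which lies in a half-space disjoint from~$F$.

  Suppose $\gamma$ has no triple point.  If $\gamma$ is a circle, then
  $B_\gamma=S^1\times Q$ and the 2-handles are attached along
  longitudes.  Otherwise $\gamma$ is an arc between two branch points,
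  and $B_\gamma$ is a ball.  In both cases $B_\gamma^+$ is a 3-sphere
  with open balls removed.

  Let $B_*$ and $B_*^+$ be the unions of the $B_\gamma$ and
  $B_\gamma^+$ over the remaining components.  These components have
  at most $6t$ edges and $7t$ vertices in total.  Fix simplicial
  triangulations of the local models and of $I\times Q$ which agree
  along $Q$ and have the vertical sides as subcomplexes.  They
  triangulate $B_*$ with $O(t)$ tetrahedra.  Up to homeomorphism,
  $B_*^+$ is obtained by gluing a copy of $D^2\times I$ to each
  vertical annulus.  Triangulate each copy by first coning its two end
  disks and then coning its boundary sphere.  The annuli are disjoint,
  so $B_*^+$ has $O(t)$ tetrahedra.  In particular $b_1(\partial
  B^+)\lesssim t$.

  \smallskip
  \emph{Step 3: proof of (1).}  Trivialize the flat $G'$-bundle of $M$
  over~$A$.  Replace $A$ by a second copy of $B^+$, over which we
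  extend this trivialization.  The result is the double $DB^+$, with a
  map to~$BG'$.  The bundle is trivial on the union of $A$ and the
  second copy.  Hence $[DB^+]=[M]$ in $H_3(G')$, and
  Lemma~\ref{lem:paste} gives $|\rho(M,\chi)-\rho(DB^+,\chi)|\lesssim
  t$.

  The double of a punctured 3-sphere bounds a 4-dimensional
  1-handlebody with the same fundamental group.  Such components
  contribute nothing to the homology class or to~$\rho$.  So
  $M'=DB_*^+$ has the required properties.

  \smallskip
  \emph{Step 4: proof of (2).}  This time cone off the boundary
  components of $B_*^+$, and extend the trivialization over the cones.
  As in Step~3, the resulting pseudomanifold represents~$[M]$.  It has
  $O(t)$ tetrahedra, each with an edge in~$B_*$.  Order the vertices
  so that those of $B_*$ come first.  The first edge of every
  tetrahedron then lies in~$B_*$.

  Shrink $B_*$ slightly so that it misses~$F$.  In each local model,
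  and in the model for a tube, fix paths in the complement of $F$ from
  the vertices up to level $1$, making the same choices along copies
  of~$Q$.  The contractible set $\R^3\times1$ serves as a base point.
  These paths label each edge of $B_*$ by an element of~$G$.  The
  label is the image of one of finitely many fixed elements of the
  fundamental groups of the local complements, which are generated by
  meridians.  Trivializing the bundle arbitrarily at the other
  vertices, we obtain the desired cycle in the bar complex.
\end{proof}

\subsection{Lower bounds for fibered 2-knots}\label{sec:fibered}

Let $F=F_0\csum F_1$ and $N$ be as in Theorem~\ref{thm:fiber}, and put
$\pi=\pi_1(N)$.  Abelianizing the group of $F_1$ gives a
meridian-preserving map from $G$ to the group $G_0$ of~$F_0$.  It
restricts to $G'\to G_0'=\pi$.  The following is the invariance
argument of~\cite{Rub83}, in the form we need.

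\begin{lemma}\label{lem:invariance}
  Every closed Seifert solid $M$ of $F$ satisfies $[M]=[N]$ in
  $H_3(\pi)$, and $\rho(M,\chi)=\rho(N,\chi)$ for every character
  $\chi$ of~$\pi$.
\end{lemma}

\begin{proof}
  Let $Y$ be the infinite cyclic cover of the surgery manifold of $F$,
  and let $N^\circ$ be the punctured fiber.  The infinite cyclic cover
  of the exterior of $F$ is the union of $N^\circ\times\R$ and the
  corresponding cover $X_1$ for $F_1$, glued along $D^2\times\R$.  We
  obtain $Y$ by attaching $D^3\times\R$.  So $H_2(Y)$, twisted by
  $\chi$ or not, is spanned by classes from $N^\circ\times\R$ and
  from~$X_1$.

  Classes of the first kind can be separated by translation.  On $X_1$
  the coefficients are untwisted and $H_2(X_1;\C)$ is finite
  dimensional~\cite{Milnor}.  It is thus carried by a compact set, and
  also by a disjoint translate of that set.  Hence both intersection
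  forms of $Y$ vanish.

  One closed Seifert solid is $N\csum M_1$, where $M_1$ is a closed
  Seifert solid for~$F_1$.  The lemma holds for it, since $\pi_1(M_1)$
  maps trivially to~$\pi$.  A lift of any closed Seifert solid
  separates the two ends of~$Y$.  So distant lifts of $M$ and $N\csum
  M_1$ cobound a compact submanifold of $Y$, and both of its
  signatures are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
  Take $M$ and $M'$ from Theorem~\ref{thm:solid}.  By
  Lemma~\ref{lem:invariance} and Theorem~\ref{thm:linear},
  \[
  |\rho(N,\chi)|\le|\rho(M',\chi)|+O(t)\lesssim t.
  \]
  Also $[M']=[N]$ in $H_3(\pi)$.  By Gromov's mapping
  theorem~\cite{Gromov}, $\|N\|$ is the $\ell^1$-seminorm of this
  class, so $\|N\|\le c(M')\lesssim t$.

  Finally consider the pairing $(\chi,\chi')\mapsto\langle\chi\cup
  \beta\chi',[N]\rangle$ on $H^1(\pi;\Q/\Z)$, where $\beta$ is the
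  Bockstein map.  Since the linking form of $N$ is nonsingular, the
  radical has index $|\Tors H_1(N)|$.  The pairing can equally be
  evaluated on~$M'$.  So the radical contains every $\chi'$ whose
  pullback vanishes on $\Tors H_1(M')$, and
  \[
  |\Tors H_1(N)|\le|\Tors H_1(M')|\le 3^{2c(M')}.
  \]
  The last inequality is Hadamard's, applied to the boundaries of the
  $2c(M')$ triangles.
\end{proof}

The same argument shows that
\begin{equation}\label{eq:positive}
  t(F)\ge1\quad\text{whenever }[N]\ne0\text{ in }H_3(\pi).
\end{equation}

We now turn to the Seifert volume.  Let $H=\mathrm{PSL}_2(\R)$ and fix
$o\in\mathbb H^2$.  Let $e(g,g')$ be the signed area of the triangle
$(o,go,gg'o)$ divided by~$2\pi$.  This is a continuous 2-cocycle with
$|e|\le\frac12$.  Define a central extension $\tilde H=H\times\R$ by
\[
(g,x)(g',x')=(gg',\,x+x'-e(g,g')).
\]
The function $f(g,x)=x$ satisfies $\delta f=e$.  The continuous
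bounded cohomology of $H$ vanishes in degree four~\cite{HO}.  So
$e\cup e=\delta\omega$ for a bounded 3-cochain $\omega$ on $H$, which
we may take normalized.  Then
\[
v:=f\cup e-\omega
\]
is a 3-cocycle on~$\tilde H$.

\begin{theorem}\label{thm:volume}
  If $\psi\colon G_0\to\tilde H$ sends a meridian to an element of
  finite order, then $|\langle\psi^*v,[N]\rangle|\lesssim t(F)$.
\end{theorem}

\begin{proof}
  Since $|\delta f|\le\frac12$, we have $|f|\le\frac12$ on elements of
  finite order, and $|f|\le k$ on products of $k$ such elements.
  Moreover
  \[
  |v(g_1,g_2,g_3)|\le\tfrac12|f(g_1)|+\|\omega\|_\infty.
  \]
  So $\psi^*v$ is $O(1)$ on each term of the cycle in
  Theorem~\ref{thm:solid}(2).  By Lemma~\ref{lem:invariance}, that
  cycle represents $[N]$ in~$H_3(G_0)$.
\end{proof}

\section{Computation for twist-spun knots}\label{sec:computation}

Throughout this section $F=\tau^nK\csum F_1$ for an arbitrary 2-knot
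$F_1$, and $t=t(F)$.  We first compute the effect of twisting on
$\rho$-invariants and apply it to alternating knots.  We then treat
torus knots and general knots.

\subsection{Rho invariants and twisting}

Define $b\colon\R/\Z\to\R$ by $b(x)=2x(1-x)$ for $0\le x\le1$.  This
function is even and 2-Lipschitz.

\begin{lemma}\label{lem:twist}
  Let $X$ be a compact 3-manifold bounded by tori, with a basis
  $m_i,l_i$ on the $i$th torus such that $m_i\cdot l_i=1$.  Suppose
  $X$ has a triangulation with $s$ tetrahedra in which the $i$th torus
  consists of two triangles and has $m_i$ and $l_i$ as edges.  Let $M$
  be the Dehn filling along the curves $m_i+a_il_i$, where $a_i\in\Z$.
  Then for every character $\chi$ of $M$,
  \[
  \rho(M,\chi)=\pm\sum_i a_i\,b(\chi(l_i))
  +O\Big(s+\sum_i\sqrt{|a_i|}\Big),
  \]
  where the sign depends only on orientation conventions.
\end{lemma}

\begin{proof}
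  View the $i$th filling solid torus as the exterior of an unknot with
  meridian~$l_i$.  We will replace it by the exterior of a knot $J_i$
  with the same meridian and longitude.  Then $m_i$ becomes the
  framing $\epsilon a_i$ of $J_i$, where $\epsilon=\pm1$ is fixed by
  the conventions.

  Let $k$ be the largest integer with $k(k+1)\le|a_i|$.  If $k<2$, let
  $J_i$ be the unknot.  Otherwise let $J_i$ be $T_{k,k+1}$ or its
  mirror image, chosen so that the framing $\pm k(k+1)$ of its Seifert
  fiber has the sign of~$\epsilon a_i$.  Then $m_i$ differs from the
  fiber by at most $2k+1$ Dehn twists along~$l_i$.

  The exterior of this torus knot is obtained from $(\text{pair of
  pants})\times S^1$ by two fillings with Seifert invariants $\pm1/k$
  and $\mp1/(k+1)$.  The third boundary circle of the pair of pants is
  its meridian.  A Dehn twist along an edge of a two-triangle torus is
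  realized by attaching $O(1)$ tetrahedra.  So the exterior has a
  triangulation with $O(k)$ tetrahedra that matches the one
  on~$\partial X$.  The manifold $M^*$ obtained by all the
  replacements therefore has
  \[
  c(M^*)\lesssim s+\sum_i\sqrt{|a_i|}.
  \]

  Extend $\chi$ over the knot exteriors by abelianization.  Apply
  Lemma~\ref{lem:paste} to $X$, the solid tori, and the knot
  exteriors.  The three closed manifolds are $M$, $M^*$, and the union
  of the zero surgeries on the~$J_i$.  The $\rho$-invariant of a zero
  surgery is the Levine-Tristram signature of the knot
  \cite[Theorem~3.6]{Gilmer}.  Applying Theorem~\ref{thm:linear} to
  $M^*$, we get
  \[
  \rho(M,\chi)=\pm\sum_i\sigma_{J_i}\big(e^{2\pi\sqrt{-1}\chi(l_i)}\big)
  +O\Big(s+\sum_i\sqrt{|a_i|}\Big).
  \]

  By \cite[Proposition~1]{Litherland}, the signature of $T_{p,q}$ at
  $e^{2\pi\sqrt{-1}x}$, for $0<x<1$, is a signed count of the points
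  $(j/p,j'/q)$ in the open unit square.  The points in the strip
  $x<j/p+j'/q<x+1$ have one sign, and those outside its closure have
  the other.  The strip has area $\frac12+x(1-x)$, so the count is
  $\pm pq\,b(x)+O(p+q)$.  Mirroring reverses the sign, and the lemma
  follows.
\end{proof}

\subsection{Alternating knots}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
  Let $K$ be a nontrivial alternating knot and $N=\Sigma_2(K)$.  A
  \emph{twist region} of a diagram is a row of bigons placed end to
  end, or a single crossing.  Stoimenow~\cite{Stoimenow} proved that a
  prime alternating knot has a reduced alternating diagram whose
  number $w$ of twist regions satisfies $\det K\ge2\cdot(1.4)^{w-1}$.
  The prime summands of an alternating knot are
  alternating~\cite{Menasco}, and we may sum their diagrams away from
  the twist regions.  So in all cases $K$ has a reduced alternating
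  diagram whose crossings are partitioned into $w\lesssim\log\det K$
  twist regions.  Since $|H_1(N)|=\det K$, Theorem~\ref{thm:fiber}
  gives
  \begin{equation}\label{eq:twists}
    w\lesssim t.
  \end{equation}
  Let $c\ge w$ be the number of crossings of this diagram.

  Color the regions black and white.  The Tait graph has a vertex for
  each black region and an edge for each crossing, and it has no
  loops.  A twist region with white bigons, or with a single crossing,
  gives a family of \emph{parallel} edges.  One with black bigons
  gives a path of \emph{series} edges.  Exchanging the colors if
  necessary, we assume that at least $c/2$ edges are parallel.  Put
  $\epsilon_y=1$ for a parallel edge $y$ and $\epsilon_y=-1$ for a
  series edge.  Let $d$ be the coboundary operator of the graph and
  $d^*$ its adjoint.

  Suppose $\theta$ is a rational function on the vertices such that
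  $d^*d\theta$ is integral.  Then there is a $\Q/\Z$-valued function
  $\theta^*$ on the white regions whose difference across each
  crossing is that of $\theta$, turned through a right angle.  Label
  each edge of the knot diagram by the sum of the values of $\theta$
  and $\theta^*$ on its two sides.  Since the diagram is alternating,
  for the appropriate direction of turning this is a Fox coloring.  At
  the crossing $y$, the labels of the over- and under-strands differ
  by~$\pm d\theta(y)$.  Send a meridian with label $a$ to the
  reflection $x\mapsto a-x$ of~$\Q/\Z$.  This induces an action of
  $\pi_1(N)$ by translations, that is, a character~$\chi_\theta$.

  Remove a ball about each twist region, and let $X\subset N$ be the
  preimage of what remains.  The remaining tangle consists of $2w$
  arcs without crossings in the projection sphere.  On the $i$th
  boundary torus of $X$, let $l_i$ be a lift of the circle around the
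  two twisted strands.  Let $m_i$ be the filling slope of the tangle
  in which these strands are untwisted.  Then $X$ has a triangulation
  as in Lemma~\ref{lem:twist} with $s\lesssim w$.  The manifold $N$ is
  the filling in which $|a_i|$ is the number of crossings of the $i$th
  region.  In an alternating diagram, regions with white and with
  black bigons have opposite handedness, so their $a_i$ have opposite
  signs.  Also $\chi_\theta(l_i)=\pm d\theta(y)$ modulo $\Z$ for each
  crossing $y$ of the $i$th region.  Since
  $\sum\sqrt{|a_i|}\le\sqrt{cw}$, Lemma~\ref{lem:twist} gives
  \begin{equation}\label{eq:tait}
    \rho(N,\chi_\theta)=\pm\sum_y\epsilon_y\,b(d\theta(y))+O(\sqrt{cw}).
  \end{equation}

  It remains to choose $\theta$ so that the two signs do not cancel.
  Assign a value $u\in\{0,\frac12\}$ independently and uniformly to
  each vertex that is not interior to a series path.  Give the
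  interior vertices of each series path the value at one of its ends.
  A parallel edge has $du\ne0$ with probability~$\frac12$.  So we can
  fix $u$ for which at least $c/4$ parallel edges have $du\ne0$.  At
  most one edge of each series path has $du\ne0$.  Since
  $b(\frac12)=\frac12$,
  \begin{equation}\label{eq:cut}
    \sum_y\epsilon_y\,b(du(y))\ge\frac c8-\frac w2.
  \end{equation}

  By changing $du$ by $\pm\frac12$ on at most one edge of each twist
  region, we can make its sum over each parallel family integral and
  make it vanish on all series edges.  Call the change~$\eta$.  Then
  $d^*(du+\eta)$ is integral and $\|\eta\|_2\le\frac12\sqrt w$.  Let
  $d\theta$ be the orthogonal projection of $du+\eta$ to the image
  of~$d$.  We may take $\theta$ rational, and
  $d^*d\theta=d^*(du+\eta)$ is integral.  Moreover
  \[
  \sum_y|d\theta(y)-du(y)|\le\sqrt c\,\|d\theta-du\|_2
  \le\sqrt c\,\|\eta\|_2\le\tfrac12\sqrt{cw}.
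  \]
  As $b$ is Lipschitz, \eqref{eq:tait} and \eqref{eq:cut} yield
  \[
  |\rho(N,\chi_\theta)|\ge\frac c8-O(\sqrt{cw}).
  \]
  Hence $c\lesssim|\rho(N,\chi_\theta)|+w$.  By
  Theorem~\ref{thm:fiber} and \eqref{eq:twists}, we conclude that
  $\crn(K)\le c\lesssim t$.
\end{proof}

\subsection{Torus knots}

For a knot $K$ with meridian $\mu$, let $O_n(K)$ be the quotient of
its group by the relation $\mu^n=1$.  This is the fundamental group of
the orbifold $\Sigma_n(K)/\Z_n$.  By Zeeman's theorem, the group
$G_0=\pi_1(\Sigma_n(K))\rtimes\Z$ of $\tau^nK$ maps onto
$O_n(K)=\pi_1(\Sigma_n(K))\rtimes\Z_n$, and a meridian goes to an
element of finite order.  So Theorem~\ref{thm:volume} applies to every
homomorphism $\psi\colon O_n(K)\to\tilde H$.

\begin{lemma}\label{lem:torus}
  If $\kappa=1-\frac1p-\frac1q-\frac1n$ is positive, there is a
  homomorphism $\psi\colon O_n(T_{p,q})\to\tilde H$ such that
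  $\psi(\mu)$ has order $n$ and
  \[
  |\langle\psi^*v,[\Sigma_n(T_{p,q})]\rangle|=npq\kappa^2.
  \]
\end{lemma}

\begin{proof}
  The knot is a regular fiber of a Seifert fibration of $S^3$ with
  Euler number $\pm1/pq$.  So the orbifold fibers over $S^2(p,q,n)$
  with the same Euler number, and there is a central extension
  \[
  1\to\langle h\rangle\to O_n(T_{p,q})\to\Delta\to1.
  \]
  Here $h$ is the regular fiber and $\Delta\subset H$ is the
  hyperbolic triangle group.  By the Gauss-Bonnet formula, $e$
  evaluates to $\pm\kappa$ on the base orbifold.

  The map from the knot group to $\Delta$ lifts to $\tilde H$, because
  the second cohomology of a knot group vanishes.  The lift of $\mu^n$
  lies in the central subgroup~$\R$.  After multiplying the lift by a
  homomorphism to $\R$, we may assume that this element is trivial.
  This defines~$\psi$.

  Write $\psi(h)=(1,r)$.  The cochain $f\psi$ has coboundary $e$ and
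  satisfies $f\psi(hg)=r+f\psi(g)$.  It follows that $[e]\in
  H^2(\Delta;\R)$ is $\pm r$ times the Euler class of the extension.
  Thus $|r|=pq\kappa$.

  The value $\psi^*v(g_1,g_2,g_3)$ depends on $g_2$ and $g_3$ only
  through their images in $\Delta$, and
  $\psi^*v(h,g_2,g_3)=r\,e(g_2,g_3)$.  So integration along the fiber,
  in the Hochschild-Serre spectral sequence, takes $[\psi^*v]$
  to~$\pm r[e]$.  Therefore $\psi^*v$ evaluates to $\pm pq\kappa^2$ on
  the orbifold, and to $n$ times this on its $n$-fold cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
  Assume $p<q$.  If $\kappa>0$ then $\kappa\ge1/42$, and
  Lemma~\ref{lem:torus} and Theorem~\ref{thm:volume} give $npq\lesssim
  t$.  If $p=n=2$, apply Theorem~\ref{thm:alternating} to $T_{2,q}$,
  which has crossing number~$q$.

  Only finitely many triples $(p,q,n)$ remain.  For these, the
  Brieskorn manifold $\Sigma_n(T_{p,q})$ is aspherical or has
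  nontrivial finite fundamental group.  Its class in $H_3(\pi)$ is
  then nonzero, and \eqref{eq:positive} completes the proof.
\end{proof}

\subsection{Growth in the number of twists}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  Suppose first that $\|K\|>0$.  We claim that
  $\|\Sigma_n(K)\|/n\to\|K\|$.  Both norms are additive under
  connected sum, so we may assume that $K$ is prime.  The JSJ piece
  next to $K$ is then hyperbolic or a cable space.  Fill it along the
  meridian with cone angle~$2\pi/n$.

  In the hyperbolic case, Thurston's Dehn filling
  theorem~\cite{Thurston} shows that the result is hyperbolic for
  large $n$, with volume tending to that of the piece.  In the cable
  case it is Seifert fibered over a disk with two cone points, so its
  boundary is incompressible.  In both cases the JSJ tori lift to
  incompressible tori that cut $\Sigma_n(K)$ into geometric pieces.
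  The claim follows from additivity of the Gromov norm along such
  tori~\cite{Soma}.  Positive values of $\|K\|$ are bounded away from
  zero, so Theorem~\ref{thm:fiber} gives $n(1+\|K\|)\lesssim t$ for
  large~$n$.

  Now suppose that $\|K\|=0$.  Then $K$ is built from the unknot by
  cabling and connected sums~\cite{Gordon,Soma}.  So it is a satellite
  of a nontrivial torus knot $J$ with winding number $k\ne0$, where we
  allow $K=J$.  Write the exterior as $E(K)=E(J)\cup Z$.  The group
  $H_1(Z)$ is free on the meridian $\mu_K$ and the longitude
  $\lambda_J$, and $\mu_J=k\mu_K$ in it.

  Let $n'=n/\gcd(n,k)$, and take $n$ so large that $n'\ge7$.
  Lemma~\ref{lem:torus} gives $\psi_J\colon O_{n'}(J)\to\tilde H$.
  After conjugation, $\psi_J(\mu_J)$ and $\psi_J(\lambda_J)$ lie in
  the abelian subgroup $\mathrm{SO}(2)\times\R$ that fixes~$o$.  Since
  $\psi_J(\mu_J)$ has order $n'$, there is $g\in\mathrm{SO}(2)$ with
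  $g^n=1$ and $g^k=\psi_J(\mu_J)$.  Extend $\psi_J$ over $Z$ through
  $H_1(Z)$ by $\mu_K\mapsto g$.  This defines $\psi\colon
  O_n(K)\to\tilde H$.

  Let $S$ be the subgroup generated by $g$ and $\psi_J(\lambda_J)$.
  It is abelian of rank at most one, so $H_3(S;\Q)=0$ and $H_3(\tilde
  H;\Q)$ injects into $H_3(\tilde H,S;\Q)$.  In both orbifolds, the
  part outside $E(J)$ has holonomy in~$S$.  So the classes
  \[
  \tfrac1n\,\psi_*[\Sigma_n(K)]\quad\text{and}\quad
  \tfrac1{n'}\,(\psi_J)_*[\Sigma_{n'}(J)]
  \]
  both map to the image of $[E(J),\partial E(J)]$, and hence they are
  equal.  By Lemma~\ref{lem:torus},
  $|\langle\psi^*v,[\Sigma_n(K)]\rangle|\ge6n/42^2$.  Now
  Theorem~\ref{thm:volume} gives $n\lesssim t$.
\end{proof}

\begin{thebibliography}{CJKLS03}

\bibitem[BG84]{BG} R.~Brooks and W.~Goldman, \emph{Volumes in Seifert
  space}, Duke Math. J. \textbf{51} (1984).

\bibitem[CG78]{CG} A.~Casson and C.~Gordon, \emph{On slice knots in
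  dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part~2,
  1978.

\bibitem[Cha16a]{Cha1} J.~C. Cha, \emph{A topological approach to
  Cheeger-Gromov universal bounds for von Neumann $\rho$-invariants},
  Comm. Pure Appl. Math. \textbf{69} (2016); arXiv:1405.1805.

\bibitem[Cha16b]{Cha2} J.~C. Cha, \emph{Complexity of surgery
  manifolds and Cheeger-Gromov invariants}, Int. Math. Res. Not.
  (2016); arXiv:1506.00758.

\bibitem[CJKLS03]{CJKLS} J.~S. Carter, D.~Jelsovsky, S.~Kamada,
  L.~Langford, and M.~Saito, \emph{Quandle cohomology and state-sum
  invariants of knotted curves and surfaces}, Trans. Amer. Math. Soc.
  \textbf{355} (2003).

\bibitem[CS97]{CS} J.~S. Carter and M.~Saito, \emph{A Seifert
  algorithm for knotted surfaces}, Topology \textbf{36} (1997).

\bibitem[Gil81]{Gilmer} P.~Gilmer, \emph{Configurations of surfaces in
  4-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981).

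\bibitem[Gor83]{Gordon} C.~Gordon, \emph{Dehn surgery and satellite
  knots}, Trans. Amer. Math. Soc. \textbf{275} (1983).

\bibitem[Gro82]{Gromov} M.~Gromov, \emph{Volume and bounded
  cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem[Hat04]{Hatakenaka} E.~Hatakenaka, \emph{An estimate of the
  triple point numbers of surface-knots by quandle cocycle
  invariants}, Topology Appl. \textbf{139} (2004).

\bibitem[HO15]{HO} T.~Hartnick and A.~Ott, \emph{Bounded cohomology
  via partial differential equations, I}, Geom. Topol. \textbf{19}
  (2015).

\bibitem[IK14]{IK} A.~Inoue and Y.~Kabaya, \emph{Quandle homology and
  complex volume}, Geom. Dedicata \textbf{171} (2014).

\bibitem[Kam93]{Kamada} S.~Kamada, \emph{2-dimensional braids and
  chart descriptions}, Topics in knot theory (Erzurum, 1992), Kluwer,
  1993.

\bibitem[Lit79]{Litherland} R.~Litherland, \emph{Signatures of
  iterated torus knots}, Lecture Notes in Math. \textbf{722},
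  Springer, 1979.

\bibitem[Men84]{Menasco} W.~Menasco, \emph{Closed incompressible
  surfaces in alternating knot and link complements}, Topology
  \textbf{23} (1984).

\bibitem[Mil68]{Milnor} J.~Milnor, \emph{Infinite cyclic coverings},
  Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt,
  1968.

\bibitem[Rub83]{Rub83} D.~Ruberman, \emph{Doubly slice knots and the
  Casson-Gordon invariants}, Trans. Amer. Math. Soc. \textbf{279}
  (1983).

\bibitem[Rub90]{Rub90} D.~Ruberman, \emph{Seifert surfaces of knots in
  $S^4$}, Pacific J. Math. \textbf{145} (1990).

\bibitem[Sat02]{Satoh02} S.~Satoh, \emph{Surface diagrams of
  twist-spun 2-knots}, J. Knot Theory Ramifications \textbf{11}
  (2002).

\bibitem[Sat16]{Satoh16} S.~Satoh, \emph{The length of a 3-cocycle of
  the 5-dihedral quandle}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem[Som81]{Soma} T.~Soma, \emph{The Gromov invariant of links},
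  Invent. Math. \textbf{64} (1981).

\bibitem[SS04]{SS1} S.~Satoh and A.~Shima, \emph{The 2-twist-spun
  trefoil has the triple point number four}, Trans. Amer. Math. Soc.
  \textbf{356} (2004).

\bibitem[SS05]{SS2} S.~Satoh and A.~Shima, \emph{Triple point numbers
  and quandle cocycle invariants of knotted surfaces in 4-space}, New
  Zealand J. Math. \textbf{34} (2005).

\bibitem[Sto07]{Stoimenow} A.~Stoimenow, \emph{Graphs, determinants of
  knots and hyperbolic volume}, Pacific J. Math. \textbf{232} (2007).

\bibitem[Thu78]{Thurston} W.~Thurston, \emph{The geometry and topology
  of three-manifolds}, Princeton lecture notes, 1978.

\bibitem[Yaj64]{Yajima} T.~Yajima, \emph{On simply knotted spheres in
  $R^4$}, Osaka J. Math. \textbf{1} (1964).

\bibitem[Yas18]{Yashiro} T.~Yashiro, \emph{Covering diagrams over
  surface-knot diagrams}, J. Knot Theory Ramifications \textbf{27}
  (2018).

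\bibitem[Zee65]{Zeeman} E.~C. Zeeman, \emph{Twisting spun knots},
  Trans. Amer. Math. Soc. \textbf{115} (1965).

\end{thebibliography}

\end{document}
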